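\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CG}{\bar C_{\rm G}}

\title{Predictive Mode Switching and the Capacity of Multicast to Time-Switching Energy Harvesting Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time-switching receiver can decode a symbol or harvest its energy, and it must choose before the symbol arrives. We study the largest rate at which a common message can be sent to $K$ such receivers with individual energy demands, over all codes and all causal switching rules. For the multiple-input single-output (MISO) Gaussian channel with channel directions unknown at the transmitter, we determine this capacity to within $2.4$ bits and to within a factor of $3$, for all numbers of antennas and receivers, all gains and all demands. The scheme uses one random beam. Each receiver predicts, from the data it has already decoded, which future symbols it should harvest. We determine the capacity exactly for on-off signaling over arbitrary memoryless channels, and for arbitrary signaling when one receiver harvests. For one transmit antenna we also determine it up to a vanishing term at high signal-to-noise ratio. Finally, we show that schedules that do not depend on the data, which include all schemes based on artificial fading, can be far from optimal. Their worst-case loss is between $\ln K$ and $\ln K+1$ nats, and their worst-case loss factor is $(1+o(1))\ln K/\ln\ln K$.
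\end{abstract}

\section{Introduction}
In simultaneous wireless information and power transfer (SWIPT), one signal delivers both data and energy. For a receiver that can decode and harvest the same symbol, the rate-energy (R-E) trade-off was determined by Varshney \cite{Varshney}, and the multicast version by Wu, Tandon, Varshney and Motani \cite{Wu}. Practical receivers must divide the signal between the two tasks. The simplest architecture is time switching \cite{ZhangHo}, in which each symbol goes either to information decoding (ID) or to energy harvesting (EH).

A time-switching receiver would like to harvest the strong symbols and decode the weak ones. Liu, Zhang and Chua \cite{Liu} showed how channel fading makes this possible. Ju and Zhang \cite{JuZhang} considered MISO multicast without channel knowledge at the transmitter, and created the fading artificially with pseudo-random beams. They proved that threshold switching then has a better asymptotic R-E trade-off than periodic switching, and that one Gaussian beam is better than several. Their results compare particular schemes and leave open the capacity of the system. In these works, and in the broadcast analysis of \cite{Deekshith}, the switching schedule does not depend on the data.

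Artificial fading has a price. A power pattern that is known in advance carries no information, so a distant receiver that wants only data loses rate whenever the power is varied for a nearby harvester. In this paper the power pattern is instead part of the codeword. Different receivers decode the same message with different delays. A receiver that is ahead knows the pattern before it is sent and uses it for harvesting. For a receiver that is behind, the same pattern is new information. We call this \emph{predictive switching}.

We obtain the following results.
\begin{itemize}
\item For the MISO system of \cite{JuZhang} with individual energy demands, we give a single-letter upper bound that holds for all codes and all causal switching rules. Predictive switching with one Gaussian random beam achieves it to within $2.4$ bits and a factor of $3$, uniformly in all parameters.
\item With one transmit antenna and any number of receivers, we find the capacity up to $o(1)$ at high signal-to-noise ratio (SNR). It is given by a maximum entropy problem, and is achieved by thresholds on the predicted symbol power.
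\item We find the worst-case loss of data-independent schedules, in both additive and multiplicative form. Both grow without bound with the number of receivers, so no design of random beams alone can give the first result.
\item For general memoryless channels we find the exact capacity in two cases: on-off signaling with any number of harvesting receivers, and arbitrary signaling with one harvesting receiver.
\end{itemize}

The layered code that we use is the multi-level decode-and-forward code of Xie and Kumar \cite{XieKumar} and Kramer, Gastpar and Gupta \cite{KGG}, with switching decisions in place of relay transmissions. That a mode schedule can carry data was observed for half-duplex relays by Kramer \cite{Kramer}. We also borrow random weighting of antennas \cite{Narula}, \cite{JuZhang}, and geometric rounding with a random offset \cite{Doubling}. The step that connects the code to the upper bound is Lemma \ref{Lem:Nest}, which makes arbitrary switching rules nested at a bounded cost in energy.

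Section \ref{Sec:Model} describes the model and the two kinds of switching. Section \ref{Sec:MISO} treats the MISO channel, Section \ref{Sec:Other} treats other channels and signal sets, and Section \ref{Sec:Conc} concludes. The proofs are in the appendices.

\emph{Notations:} Rates are in nats unless stated otherwise. $\CN(\mathbf 0,\boldsymbol\Sigma)$ is the circularly symmetric complex Gaussian law, $D$ is relative entropy, $h$ is differential entropy, and $a^+=\max(a,0)$. The mass of a measure $\mu$ is $|\mu|$, and $\pi p$ is the measure with density $\pi$ with respect to $p$.

\section{System Model}\label{Sec:Model}
A transmitter (Tx) sends a uniformly distributed message $M$ of rate $R$ to $K$ receivers (Rxs) in $n$ channel uses, without feedback. All terminals share a random sequence $\omega$, independent of the message and the noise, which may specify codebooks and beams. The input $X_i$ is a function of $(M,\omega)$ and costs $c(X_i)\ge0$.

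Rx $k$ has a memoryless channel $W_k$ and a harvesting function $b_k\ge0$. Before symbol $i$ it chooses a mode $\rho_{k,i}\in\{0,1\}$ as a function of $\omega$ and its past observations. If $\rho_{k,i}=1$, it \emph{listens}: its observation $O_{k,i}$ is drawn from $W_k(\cdot|X_i)$, and it harvests nothing. If $\rho_{k,i}=0$, it harvests $b_k(X_i)$, and $O_{k,i}$ is an erasure. A rate is achievable if there is a sequence of codes whose error probability tends to zero at every Rx, and for which
\begin{equation}\label{Eq:Constraints}
\frac1n\sum_{i=1}^n\E[c(X_i)]\le P,\qquad
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\E[(1-\rho_{k,i})b_k(X_i)]\ge Q_k\quad\forall k .
\end{equation}
The capacity $C$ is the supremum of achievable rates.

In the \emph{MISO channel}, the input is $\mathbf x\in\mathbb C^{N_t}$, with $c(\mathbf x)=\|\mathbf x\|^2$ and $P=1$. A listening Rx observes
\begin{equation}\label{Eq:MISO}
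Y=\sqrt{g_k}\,\mathbf v^T\mathbf x+Z,\qquad \|\mathbf v\|^2=N_t,\quad Z\sim\CN(0,1),
\end{equation}
and the normalized harvested energy is $|\mathbf v^T\mathbf x|^2$. Here $k$ indexes a class of Rxs with SNR $g_k>0$ and demand $Q_k=\Pi_k\in[0,1)$; $\Pi_k$ corresponds to the power scaling factor of \cite{JuZhang}. Tx knows the list of classes, but one code must serve every direction $\mathbf v$ in every class. Each Rx knows its own $\mathbf v$. We call $\beta_k=1-\Pi_k$ the \emph{listening budget}, and $\frac1n\sum_i\E[\rho_{k,i}|\mathbf v^T\mathbf x_i|^2]$ the \emph{listening energy}.

\begin{remark}\label{Rem:Budget}
In the MISO channel, demands can be replaced by budgets in both directions.

(a) For any admissible sequence of codes, along a subsequence some fixed antenna $j$ has average power at most $1/N_t$. Take $\mathbf v=\sqrt{N_t}\mathbf e_j$ in every class. The scalar input $\mathbf v^T\mathbf x_i$ then has average power at most $1$, so the listening energy of class $k$ is at most $\beta_k+o(1)$.

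(b) Suppose that the average power is at most $1$, that each $\E[\mathbf x_i\mathbf x_i^H]$ is a multiple of the identity, and that the listening energies are at most $\beta_k+o(1)$. Spend the unused energy isotropically in a vanishing fraction of extra symbols, during which all Rxs harvest, as in \cite{ZhangHo}. Then \eqref{Eq:Constraints} holds.
\end{remark}

If $\mu$ is the law of the input restricted to the event that Rx $k$ listens, the information it receives per channel use is
\begin{equation}\label{Eq:J}
J_k(\mu)=|\mu|\,I\!\left(\mu/|\mu|,W_k\right)=\min_q\int D\big(W_k(\cdot|x)\,\|\,q\big)\,\mu(dx),
\end{equation}
where $I(p,W)$ is mutual information, $q$ ranges over output laws, and $J_k(0)=0$. The last expression shows that $J_k$ is nondecreasing, concave and positively homogeneous in $\mu$. For the scalar channel $Y=\sqrt gX+Z$ we write $J(\mu;g)$. A \emph{listening rule} is a function $\pi$ from inputs to $[0,1]$. With input law $p$, it gives $\mu=\pi p$.

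\subsection{Reference Scheme: Oblivious Switching}
Switching is \emph{oblivious} if the modes of each Rx depend only on $\omega$ and its own channel. This includes periodic switching, and threshold switching with any number and any distribution of random beams. Let $C_0$ be the supremum of rates achievable with oblivious switching.

\begin{proposition}\label{Prop:Obl}
In the MISO channel,
\begin{equation}\label{Eq:C0}
C_0=\sup\ \min_k\ \E[\rho_k\ln(1+g_kS)],
\end{equation}
where the supremum is over random variables $S\ge0$ and $\rho_k\in\{0,1\}$ with $\E[S]\le1$ and $\E[\rho_kS]\le\beta_k$ for all $k$.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{App:Obl}.\end{IEEEproof}

\subsection{Proposed Scheme: Predictive Switching}
Give each symbol a level $V\in\{1,\dots,K+1\}$, and let Rx $k$ listen exactly when $V\le k$. The message is divided into parts $m_1,m_2,\dots$, sent in successive blocks. In block $t$, the sequence of values $\max(V,k)$ is determined by $m_{t-k}$ and earlier parts, which Rx $k$ has already decoded. Thus Rx $k$ knows when to listen. It does not know in advance which of the levels $1,\dots,k$ it will hear, so these levels still carry information to it.

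\begin{proposition}\label{Prop:Pred}
Fix a joint law of $(X,V)$. Let $p$ be the law of $X$, and let $\mu_k$ be its restriction to $\{V\le k\}$. Assume that $J_k(\mu_k)$ and $\int b_k\,dp$ are finite. For every $R<\min_kJ_k(\mu_k)$ there are codes of rate $R$, with vanishing error probabilities, in which every $X_i$ has law $p$ and
\[
\frac1n\sum_i\E[\rho_{k,i}b_k(X_i)]\longrightarrow\int b_k\,d\mu_k\qquad\forall k .
\]
The encoder does not depend on the channels, so any number of Rxs may share an index $k$.
\end{proposition}
\begin{IEEEproof}See Appendix \ref{App:Pred}.\end{IEEEproof}

Call listening rules \emph{nested} if $\pi_1\le\dots\le\pi_K$ pointwise after relabeling the Rxs. Proposition \ref{Prop:Pred} applies to all nested rules. Indeed, draw $T$ uniformly from $[0,1]$ independently of $X$, and let $V$ be the least $k$ with $T\le\pi_k(X)$, or $K+1$ if there is none. Then $\mu_k=\pi_kp$.

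\subsection{Rate-Energy Comparison in an Example}
Let $N_t=1$ and $K=2$. Rx 2 has SNR $g$ and wants only data. Rx 1 has SNR $g_1=g^{1/\Delta}$ with $0<\Delta<1$. We ask how much Rx 1 can harvest while the multicast runs at the full capacity $\ln(1+g)$ of Rx 2.

With oblivious switching, approaching this rate in \eqref{Eq:C0} forces $\E|S-1|\to0$, by strict concavity and $\E[S]\le1$. Hence $\ln(1+g)\le\beta_1\ln(1+g_1)$, and $\Pi_1\le1-\Delta+o(1)$ as $g\to\infty$. This is the performance of periodic switching.

With predictive switching, take $X\sim\CN(0,1)$. Let Rx 2 always listen, and let Rx 1 listen when $|X|^2\le\bar A$. Rx 1 receives at least $(1-e^{-\bar A})\ln g_1-O(1)$ nats and harvests $(1+\bar A)e^{-\bar A}$. Therefore $C=\ln(1+g)$ for all large $g$ whenever
\begin{equation}\label{Eq:Example}
\Pi_1<(1-\Delta)\big(1-\ln(1-\Delta)\big).
\end{equation}
For $\Delta=1/2$, the harvested fraction rises from $50\%$ to about $85\%$. The curve \eqref{Eq:Example} is the one that a single Gaussian beam gives on a constant channel in \cite{JuZhang}. There the artificial fading costs Rx 2 about $0.83$ bit at high SNR, whereas here Rx 2 loses nothing.

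\section{Capacity Analysis in the MISO Channel}\label{Sec:MISO}

\subsection{Capacity Within a Constant Gap and a Constant Factor}
Define
\begin{equation}\label{Eq:CG}
\CG=\sup\Big\{\min_kJ(\pi_kp;g_k)\ :\ \int|x|^2dp\le1,\ \int\pi_k|x|^2dp\le\beta_k\ \ \forall k\Big\},
\end{equation}
where $p$ is a law on $\mathbb C$ and the $\pi_k$ are arbitrary listening rules. This is a concave maximization over the measures $p$ and $\pi_kp$, and it does not depend on $N_t$.

\begin{theorem}\label{Thm:Main}
For all $N_t$, $K$, $g_k$ and $\Pi_k$,
\[
\max\{\CG/3,\ \CG-1.61\}\le C\le\CG .
\]
The lower bound is achieved by predictive switching with one Gaussian random beam. If $N_t=1$, it improves to $\max\{\CG/e,\ \CG-1\}$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{App:Main}.\end{IEEEproof}

The gap of $1.61$ nats is less than $2.4$ bits. The rules in \eqref{Eq:CG} need not be nested, so Proposition \ref{Prop:Pred} cannot be applied to them directly. The next lemma removes this obstacle at a cost independent of $K$. Call the channels \emph{ordered} if, for each pair $k,l$, either $J_k\le J_l$ or $J_l\le J_k$ on all measures. Scalar Gaussian channels are ordered by their SNRs.

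\begin{lemma}\label{Lem:Nest}
Let the channels be ordered, and let $b\ge0$ be a function of the input. Suppose that $J_k(\pi_kp)\ge R$ and $\int\pi_kb\,dp\le\beta_k$ for all $k$. For every $\kappa>e$ there are finitely many nested families $(\pi^u_k)_{k}$, $u=0,\dots,m-1$, such that
\[
J_k(\pi_k^up)\ge R\quad\forall k,u,\qquad\quad
\frac1m\sum_{u}\int\pi_k^ub\,dp\le\kappa\beta_k\quad\forall k .
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{App:Nest}.\end{IEEEproof}

\subsection{Capacity at High SNR}
For a complex random variable $X$, let $s_X$ be the nondecreasing quantile function of $|X|^2$, and put $\mathcal E_X(\tau)=\int_0^\tau s_X(u)\,du$. This is the least listening energy of any rule that listens with probability $\tau$.

\begin{theorem}\label{Thm:High}
Let $N_t=1$. Fix the budgets, and fix $\Delta_1,\dots,\Delta_{K-1}\in(0,1)$ and $\Delta_K=1$. If $g_k=g^{1/\Delta_k}$ and $g\to\infty$, then
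\[
C=\ln g+h^*-\ln(\pi e)+o(1),\qquad
h^*=\sup\{h(X):\ \mathcal E_X(\Delta_k)\le\beta_k\ \ \forall k\}.
\]
This is achieved by predictive switching with rules of the form $\pi_k(x)=\mathbf 1(|x|^2\le\bar A_k)$, where $\bar A_K=\infty$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{App:High}.\end{IEEEproof}

Threshold switching is thus asymptotically optimal among all causal rules, provided that the threshold is applied to the code symbol itself.

\subsection{Loss of Oblivious Switching}
For $K=1$, \eqref{Eq:C0} and \eqref{Eq:CG} both equal $\ln(1+g_1\beta_1)$, and prediction does not help. With several classes the situation is different.

\begin{theorem}\label{Thm:Loss}
For all $N_t$, all $K\ge2$, and all SNRs and demands,
\begin{equation}\label{Eq:LossUpper}
C\le C_0+\ln K+1,\qquad C\le\Big(\frac{\ln K}{\ln(1+\ln K)}+6\Big)C_0 .
\end{equation}
For every $N_t$, the suprema over SNRs and demands satisfy
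\begin{equation}\label{Eq:LossLower}
\sup\,(C-C_0)\ge\ln K,\qquad \sup\frac{C}{C_0}=(1+o(1))\frac{\ln K}{\ln\ln K}\quad(K\to\infty).
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{App:Loss}.\end{IEEEproof}

\begin{remark}
The first inequality in \eqref{Eq:LossLower} holds for every $K\ge2$, so the loss can approach one bit with only two classes. The examples that prove \eqref{Eq:LossLower} use widely separated SNRs and budgets. They describe the worst case, and we do not claim that losses of this size are typical.
\end{remark}

\section{Other Channels and Signal Sets}\label{Sec:Other}
We return to the general model, which covers peak constraints, finite constellations, noncoherent detection and nonlinear harvesters. We assume that $J_k(p)$ and $\int b_k\,dp$ are finite whenever $\int c\,dp\le P$, and that some such law $p_0$ has $\int b_k\,dp_0>Q_k$ for all $k$. Define
\begin{equation}\label{Eq:Cbar}
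\bar C=\sup\Big\{\min_kJ_k(\pi_kp)\ :\ \int c\,dp\le P,\ \int(1-\pi_k)b_k\,dp\ge Q_k\ \ \forall k\Big\}.
\end{equation}

\subsection{Exact Capacity}
\begin{theorem}\label{Thm:Exact}
We always have $C\le\bar C$. For arbitrary channels $W_1,\dots,W_K$, equality holds in each of the following cases.
\begin{enumerate}
\item[(a)] Only Rx 1 has a positive demand.
\item[(b)] The signaling is on-off: $x\in\{0,1\}$, $c(x)=b_k(x)=x$ and $P\le1$.
\end{enumerate}
In case (b), let $I_k(d)$ be the mutual information of $W_k$ when $\Pr(X=1)=d$. Then
\begin{equation}\label{Eq:OOK}
C=\max_{\max_kQ_k\le d\le P}\ \min_k\ (1-Q_k)\,I_k\!\left(\frac{d-Q_k}{1-Q_k}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{App:Other}.\end{IEEEproof}

Case (a) includes the single-antenna Gaussian channel at every SNR. In case (b), any harvester that collects energy only from the on symbol can be normalized to $b_k(x)=x$. Formula \eqref{Eq:OOK} says that each Rx gives up exactly the on symbols it needs for energy, and nothing else.

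\subsection{Ordered Channels}
\begin{theorem}\label{Thm:Ordered}
If the channels are ordered and the harvesting functions are positive multiples of one function, then $\bar C/e\le C\le\bar C$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{App:Other}.\end{IEEEproof}

This applies to single-antenna Gaussian channels with linear harvesters, under any peak constraint and with any constellation. Unlike Theorem \ref{Thm:Main}, it uses no high-power energy symbols.

\section{Conclusion}\label{Sec:Conc}
We have characterized the capacity of multicast to time-switching receivers: within universal constants for the MISO channel, asymptotically at high SNR for one antenna, and exactly for on-off signaling or a single harvester. In each case the switching schedule is derived from decoded data, and Theorem \ref{Thm:Loss} shows that this cannot be avoided in general. Our model allows a change of mode at every symbol at no cost. The exact Gaussian capacity at finite SNR with several harvesters, or with unknown directions, remains open.

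\appendices

\section{Proof of Proposition \ref{Prop:Obl}}\label{App:Obl}
For achievability, let $\omega$ contain independent copies of $(S,\rho_1,\dots,\rho_K)$. Send $\sqrt{S_i/N_t}\,\mathbf G_i$, where the codebook has independent $\CN(\mathbf 0,\mathbf I)$ entries $\mathbf G_i$. Every Rx of class $k$ sees a memoryless channel with known state and mutual information $\E[\rho_k\ln(1+g_kS)]$. Random coding and Remark \ref{Rem:Budget}(b) give the claim.

For the converse, use the scalar input $X_i=\mathbf v^T\mathbf x_i$ of Remark \ref{Rem:Budget}(a), and put $S_i=\E[|X_i|^2\mid\omega]$. The modes are functions of $\omega$, so $\E[\rho_{k,i}S_i]=\E[\rho_{k,i}|X_i|^2]$. Fano's inequality and the Gaussian entropy bound, conditioned on $\omega$, give
\[
nR-o(n)\le\sum_i\E[\rho_{k,i}\ln(1+g_kS_i)].
\]
Choose $i$ uniformly at random, and independently set all modes to zero with probability $\delta>0$. For large $n$ the resulting variables are feasible in \eqref{Eq:C0}, with value at least $(1-\delta)(R-o(1))$. Let $n\to\infty$ and then $\delta\to0$.

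\section{Proof of Proposition \ref{Prop:Pred}}\label{App:Pred}
Put $U_0=(X,V)$ and $U_j=\max(V,j)$ for $1\le j\le K$. Then $U_{j+1}$ is a function of $U_j$, and $\{V\le k\}=\{U_k=k\}$. Fix $R<R'<R''<\min_kJ_k(\mu_k)$. We send parts $m_1,\dots,m_B$, each with $\lceil e^{\ell R'}\rceil$ values, in $B+K-1$ blocks of length $\ell$. Here $B$ is fixed so that $BR'/(B+K-1)>R$, and $m_t=1$ for $t\notin\{1,\dots,B\}$.

\emph{1) Encoding:} Each block $t$ has an independent codebook. For each value of $m_{t-K}$, draw an i.i.d. $U_K$-sequence. For $j=K-1,\dots,0$ and each value of $(m_{t-j},\dots,m_{t-K})$, draw a $U_j$-sequence symbol by symbol from $P_{U_j|U_{j+1}}$, given the $U_{j+1}$-sequence indexed by $(m_{t-j-1},\dots,m_{t-K})$. Tx sends the $X$-component of the $U_0$-sequence indexed by the true parts. Every transmitted symbol has law $p$.

\emph{2) Switching and decoding:} Before block $t$, Rx $k$ has estimates of all $m_s$ with $s\le t-k$. It looks up the corresponding $U_k$-sequence and listens where this sequence equals $k$. After block $t$ it decodes $m_s$ for $s=t-k+1$, as follows.

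Let $O$ be the output of $W_k$ when $V\le k$, and an erasure otherwise. For $0\le j<k$ let
\[
\imath_j=\ln\frac{dP_{O|U_j}}{dP_{O|U_{j+1}}}.
\]
By the chain rule,
\begin{equation}\label{Eq:Chain}
\sum_{j=0}^{k-1}\E[\imath_j]=\sum_{j=0}^{k-1}I(U_j;O|U_{j+1})=I(U_0;O|U_k)=J_k(\mu_k).
\end{equation}
The last equality holds because $O$ is an erasure unless $U_k=k$. In particular the $\imath_j$ exist and are integrable.

Together with the earlier estimates, a candidate value of $m_s$ specifies a $U_j$-sequence in block $s+j$, for each $0\le j<k$. Its score is the sum, over these $j$ and the $\ell$ positions of block $s+j$, of $\imath_j$ evaluated at that sequence and the observations. Rx $k$ selects a candidate with the largest score.

\emph{3) Error probability:} Consider a genie-aided Rx that always uses the true earlier parts, both for switching and for decoding. The actual Rx behaves identically until the first error, so the two have the same overall error probability.

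For the genie-aided Rx, the score of the true value exceeds $\ell R''$ with probability tending to one, by \eqref{Eq:Chain} and the law of large numbers. Now condition on the transmitted sequences and the observations. The $k$ sequences of a wrong candidate lie in different codebooks, and each is drawn from $P_{U_j|U_{j+1}}$ given the true parent sequence. Hence the exponential of its score has conditional mean at most $1$. By Markov's inequality, the score reaches $\ell R''$ with probability at most $e^{-\ell R''}$. A union bound over the candidates and the $B$ parts shows that the error probability tends to zero as $\ell\to\infty$.

\emph{4) Energy:} The genie-aided Rx has $\E[\rho_{k,i}b_k(X_i)]=\int b_k\,d\mu_k$ for every $i$. The actual modes differ from its modes only on the error event. The averages $\frac1n\sum_ib_k(X_i)$ are uniformly integrable, because all $X_i$ have law $p$. The error event therefore changes the expected average by $o(1)$.

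\section{Proof of Theorem \ref{Thm:Main}}\label{App:Main}
\emph{1) Upper bound:} We first consider any code in the general model. Fix an Rx $k$ and omit its index from $\rho_i$ and $O_i$. Let $\nu_i$ be the law of $X_i$ restricted to $\{\rho_i=1\}$. Since $\rho_i$ is a function of $(\omega,O^{i-1})$ and the channel is memoryless,
\[
I(M;O_i|\omega,O^{i-1})\le I(M,\omega,O^{i-1},X_i;O_i|\rho_i)=I(X_i;O_i|\rho_i)=J_k(\nu_i).
\]
Let $p$ be the average of the laws of the $X_i$; it is the same for all Rxs. The average of the $\nu_i$ is at most $p$, so it equals $\pi_kp$ for some rule $\pi_k$. Fano's inequality and the concavity of $J_k$ give
\begin{equation}\label{Eq:Converse}
R-o(1)\le J_k(\pi_kp),\qquad \frac1n\sum_i\E[\rho_ib_k(X_i)]=\int\pi_kb_k\,dp .
\end{equation}
Apply this to the scalar input of Remark \ref{Rem:Budget}(a). For any $\delta>0$ and large $n$, the rules $(1-\delta)\pi_k$ are feasible in \eqref{Eq:CG}. By homogeneity, $(1-\delta)R\le\CG$. Thus $C\le\CG$.

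\emph{2) Change of SNR:} For an input of finite power, the derivative of $I(X;\sqrt gX+Z)$ in $g$ is the minimum mean-square error of estimating $X$ from the output \cite{GSV}. This error is nonincreasing in $g$, and it is at most $1/g$, the error of the estimate $Y/\sqrt g$. Consequently, for $|\mu|\le1$ and $\alpha>0$,
\begin{equation}\label{Eq:Scale}
J(\mu;\alpha g)\ge\min(1,\alpha)\,J(\mu;g),\qquad J(\mu;\alpha g)\ge J(\mu;g)-\big(\ln(1/\alpha)\big)^+ .
\end{equation}

\emph{3) Lower bound:} Take a feasible point of \eqref{Eq:CG} with value $R$, and apply Lemma \ref{Lem:Nest} with $b(x)=|x|^2$. Divide the time and the message into $m$ equal segments, one for each nested family. Transmit
\[
\mathbf x_i=\boldsymbol\phi_iX_i/\sqrt\kappa,\qquad\boldsymbol\phi_i\sim\CN(\mathbf 0,\mathbf I/N_t),
\]
where $X_i$ is a scalar code symbol and the beams $\boldsymbol\phi_i$ are independent and part of $\omega$. For every $\mathbf v$, the coefficient $\mathbf v^T\boldsymbol\phi_i$ is $\CN(0,1)$ and known to the Rx. The scalar code thus sees a memoryless fading channel, for which the functional \eqref{Eq:J} is $\E_\xi[J(\mu;g_k\xi/\kappa)]$, with $\xi$ exponential of mean $1$.

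In segment $u$, use Proposition \ref{Prop:Pred} for this channel with the rules $\pi^u_k$. The pair $(X_i,\rho_{k,i})$ is independent of $\boldsymbol\phi_i$. Hence the input is isotropic with power at most $1/\kappa$, and the overall listening energy of class $k$ is at most $\beta_k+o(1)$. Remark \ref{Rem:Budget}(b) and \eqref{Eq:Scale} now give, after letting $\kappa\downarrow e$ and $R\uparrow\CG$,
\[
C\ge\E[\min(1,\xi/e)]\,\CG,\qquad C\ge\CG-\E\big[(\ln(e/\xi))^+\big].
\]
The first expectation is $(1-e^{-e})/e>1/3$. With $\gamma$ denoting Euler's constant, the second is
\[
\int_0^e\frac{1-e^{-x}}x\,dx=1+\gamma+\int_e^\infty\frac{e^{-x}}x\,dx\le1+\gamma+e^{-e-1}<1.61 .
\]
If $N_t=1$, no beam is needed, and we may replace $\xi$ by $1$.

\section{Proof of Lemma \ref{Lem:Nest}}\label{App:Nest}
Fix $m$ and $u$. If $\beta_k>0$, let $B_k^u$ be the least number of the form $e^{i+u/m}$, $i\in\mathbb Z$, that is at least $\beta_k$. If $\beta_k=0$, let $B_k^u=0$. For each value $B$ that occurs, let $l(B)$ be an Rx with the weakest channel among those with $B_k^u=B$. Define
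\[
\pi_k^u=\max_{B\le B_k^u}\pi_{l(B)},
\]
where the maximum is pointwise and is over the values $B$ that occur. These rules are nested. With $l=l(B_k^u)$, monotonicity and the choice of $l$ give
\[
J_k(\pi_k^up)\ge J_k(\pi_lp)\ge J_l(\pi_lp)\ge R .
\]
Bounding the maximum by a sum, and summing a geometric series, gives
\[
\int\pi_k^ub\,dp\le\sum_{B\le B_k^u}B\le\frac e{e-1}B_k^u .
\]
For $\beta_k>0$, as $u$ varies, $\ln(B_k^u/\beta_k)$ takes one value in each interval $[(j-1)/m,j/m)$, $j=1,\dots,m$. So for every $k$ the average of $B_k^u$ over $u$ is at most $\beta_k\cdot\frac1m\sum_{j=1}^me^{j/m}$. The last factor tends to $e-1$ as $m\to\infty$, which proves the lemma.

\section{Proof of Theorem \ref{Thm:High}}\label{App:High}
The number $h^*$ is finite, since a Gaussian of small variance is feasible and every feasible $X$ has $\E|X|^2\le\beta_K$.

\emph{1) Achievability:} Given $\epsilon>0$, take a nearly optimal $X$ and scale it down slightly. This gives $X$ and $\delta>0$ with $h(X)>h^*-\epsilon$, $\E|X|^2\le\beta_K$, and $\mathcal E_X(\Delta_k+\delta)\le\beta_k$ for $k<K$, where $\Delta_k+\delta<1$. Since $X$ has a density, we can choose $\bar A_k$ with $\Pr(|X|^2\le\bar A_k)=\Delta_k+\delta$. These rules are nested and meet the budgets.

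The entropy of $X$ conditioned on $|X|^2\le\bar A_k$ is finite, because $h(X)$ is finite and the power is bounded. The inequality $I(X;\sqrt gX+Z)\ge\ln g+h(X)-\ln(\pi e)$ therefore shows that Rx $k<K$ receives at least $(1+\delta/\Delta_k)\ln g-O(1)$. Rx $K$ receives at least $\ln g+h^*-\epsilon-\ln(\pi e)$. Proposition \ref{Prop:Pred} and Remark \ref{Rem:Budget}(b) give the lower bound.

\emph{2) Converse:} Take feasible points of \eqref{Eq:CG} with value $\CG-o(1)$, which is at least $\ln g-O(1)$. Put $\tau_k=\int\pi_k\,dp$. For $g_k\ge1$,
\begin{equation}\label{Eq:Time}
J(\pi_kp;g_k)\le\tau_k\ln(1+g_k/\tau_k)\le\tau_k\ln g_k+1,
\end{equation}
so $\tau_k\ge\Delta_k-o(1)$. In particular $\tau_K\to1$. Let $X'$ have law $\pi_Kp/\tau_K$, and put $X''=X'+Z/\sqrt g$. Then
\begin{equation}\label{Eq:HighConv}
J(\pi_Kp;g)\le I(X';X'')=\ln g+h(X'')-\ln(\pi e),\qquad\E|X''|^2\le\beta_K+o(1).
\end{equation}

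For $k<K$, the measure $\min(\pi_k,\pi_K)p/\tau_K$ is a part of the law of $X'$. Its mass is at least $\tau_k+\tau_K-1\ge\Delta_k-o(1)$, and its energy is at most $\beta_k/\tau_K$. The noise adds at most $1/g$ to this energy. Hence $\mathcal E_{X''}(\Delta_k-o(1))\le\beta_k+o(1)$. Since $s_{X''}(\Delta_k)\le\E|X''|^2/(1-\Delta_k)$ is bounded, also $\mathcal E_{X''}(\Delta_k)\le\beta_k+o(1)$.

It follows that $(1-o(1))X''$ is feasible in the definition of $h^*$. So $h(X'')\le h^*+o(1)$, and \eqref{Eq:HighConv} together with $C\le\CG$ completes the proof.

\section{Proof of Theorem \ref{Thm:Loss}}\label{App:Loss}
In parts 1 and 2, fix a feasible point of \eqref{Eq:CG} with value $R>0$. Since $C\le\CG$, it suffices to prove \eqref{Eq:LossUpper} with $R$ in place of $C$.

\emph{1) Additive upper bound:} Apply Lemma \ref{Lem:Nest} with $b(x)=|x|^2$. Choose $u$ uniformly, and let $V$ be the level variable of family $u$. The mode $\rho_k$ is a function of $(u,V)$, and for each $u$ it equals $1$ for at most $K$ values of $V$. Put $S=\E[|X|^2\mid u,V]$. Given $u$ and $\rho_k=1$, we have $I(X;Y)\le H(V)+I(X;Y|V)$. Averaging over $u$ gives
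\[
R\le\ln K+\E[\rho_k\ln(1+g_kS)],\qquad\E[\rho_kS]\le\kappa\beta_k .
\]
Thus $S/\kappa$ is feasible in \eqref{Eq:C0}, and $C_0\ge R-\ln K-\ln\kappa$. Let $\kappa\downarrow e$.

\emph{2) Multiplicative upper bound:} Put $\lambda=\ln K/\ln(1+\ln K)$, so that $\lambda\ge1$.

Suppose first that $KC_0\le1$. Taking $q=\CN(0,1)$ in \eqref{Eq:J} shows that $R\le g_k\beta_k$ for all $k$. Round each $g_k$ down to an integer power of two, $\tilde g_k$. For each distinct rounded value $\tilde g$, let $S=KR/(4\tilde g)$ with probability $1/K$. Let $S=0$ otherwise. Rx $k$ listens only at its own value. Then
\[
\E[S]\le\frac R{2\min_k\tilde g_k}\le\frac R{\min_kg_k}\le1,\qquad\E[\rho_kS]=\frac R{4\tilde g_k}\le\beta_k .
\]
Hence $KC_0\ge\ln(1+KR/4)$. Since $e^x-1\le(e-1)x$ on $[0,1]$, we get $R\le4(e-1)C_0\le(\lambda+6)C_0$.

Suppose now that $KC_0>1$. In \eqref{Eq:J} use the output density
\[
q(y)=\Big(1-\frac1K\Big)\frac{e^{-|y|^2}}\pi+\frac1K\cdot\frac1{\pi(1+|y|^2)^2}.
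\]
Write $s=g_k|x|^2$. Keeping either term of $q$, and using Jensen's inequality for the second, gives
\[
D\big(\CN(\sqrt{g_k}x,1)\,\|\,q\big)\le\min\{s+2/K,\ \ln K+2\ln(2+s)-1\}.
\]
If $s\le\ln K$, then $s\le\lambda\ln(1+s)$. If $s>\ln K\ge\ln2$, then $\ln K\le\lambda\ln(1+s)$ and $2\ln(2+s)-1\le2\ln(1+s)$. In both cases the divergence is at most $(\lambda+2)\ln(1+s)+2/K$. Integrating against $\pi_kp$ and taking $S=|X|^2$ in \eqref{Eq:C0} gives
\[
R\le(\lambda+2)C_0+2/K\le(\lambda+4)C_0 .
\]

In parts 3 and 4, a symbol of power $S$ means $\mathbf x\sim\CN(\mathbf 0,S\mathbf I/N_t)$. Then $\mathbf v^T\mathbf x\sim\CN(0,S)$ for every $\mathbf v$. So Proposition \ref{Prop:Pred} and Remark \ref{Rem:Budget}(b) apply for every $N_t$.

\emph{3) Additive lower bound:} Fix $a>2$, and set
\[
\beta_k=a^{k-K},\qquad g_K=e^T,\qquad g_k=e^{(T+\sqrt T)K/k}\quad(k<K).
\]
We let $T\to\infty$ with $a$ and $K$ fixed. Put $\beta_0=0$ and $F=\frac1K\sum_{k=1}^K\ln(K\beta_k)$.

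Let $V$ be uniform on $\{1,\dots,K\}$, and give level $j$ the power $S_j=K(\beta_j-\beta_{j-1})\ge(1-1/a)K\beta_j$. The budgets are met with equality. Rx $k<K$ receives at least $\frac1K\sum_{j\le k}\ln(1+g_kS_j)=T+\sqrt T-O(1)$. Rx $K$ receives
\[
\frac1K\sum_j\ln(1+g_KS_j)+I(V;Y)\ge T+F+\ln(1-1/a)+I(V;Y).
\]
As $T\to\infty$, the ratios of consecutive conditional variances of $Y$ tend to limits that are at least $a-1$. Thus $V$ can be estimated from $|Y|$ with a limiting error probability that tends to zero as $a\to\infty$. By Fano's inequality,
\begin{equation}\label{Eq:AddPred}
C\ge T+F+\ln K-\epsilon_a-o(1),\qquad\text{where }\epsilon_a\to0\text{ as }a\to\infty .
\end{equation}

The same powers show that $C_0\ge T-O(1)$. Take $(S,\rho_1,\dots,\rho_K)$ with value $C_0-o(1)$ in \eqref{Eq:C0}, and put $\tau_k=\E[\rho_k]$. By Jensen's inequality, the bound \eqref{Eq:Time} also holds for $\E[\rho_k\ln(1+g_kS)]$. Hence there is $\delta=\delta_T\downarrow0$ with $\tau_k\ge k/K-\delta$ for all $k<K$.

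Let $s(\cdot)$ be the quantile function of $S$. Cut $[0,1]$ at the points $k/K-\delta$, $1\le k<K$, into consecutive intervals of lengths $w_1,\dots,w_K$. The integral of $s$ over the $k$th interval is at most $\beta_k$. For $k<K$ this follows from $\int_0^{\tau_k}s\le\E[\rho_kS]$, and for $k=K$ from $\E[S]\le1$. Since $\sum_kw_k=1$ and $w_k\to1/K$, Jensen's inequality gives
\[
C_0-o(1)\le\E[\ln(1+g_KS)]\le T+\sum_kw_k\ln\big(e^{-T}+\beta_k/w_k\big)=T+F+o(1).
\]
Comparing with \eqref{Eq:AddPred} and letting $a\to\infty$ proves $\sup(C-C_0)\ge\ln K$.

\emph{4) Multiplicative lower bound:} For large $K$, set
\[
L=\ln K,\qquad\sigma=L\ln L,\qquad a=1+\sigma^2,\qquad\beta_k=a^{k-K},\qquad g_k=\frac\sigma{K\beta_k}.
\]
Let $f(x)=(\ln(1+x)-x/\sigma)^+$. Since $\sum_kg_k\beta_k/\sigma=1$, every feasible point of \eqref{Eq:C0} satisfies
\[
\sum_k\E[\rho_k\ln(1+g_kS)]\le1+\E\Big[\sum_kf(g_kS)\Big].
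\]
We have $f(x)\le\min(x,\ln\sigma)$. Also $f(x)=0$ for $x\ge\sigma^2$, because $\ln(1+x)\le\sqrt x$. The numbers $g_kS$ form a geometric progression with ratio $1/a$. The largest of them below $\sigma^2$ contributes at most $\ln\sigma$, and the smaller ones contribute at most $\sigma^2/(a-1)=1$ in total. Therefore
\begin{equation}\label{Eq:MultObl}
C_0\le\frac{\ln\sigma+2}K=(1+o(1))\frac{\ln\ln K}K .
\end{equation}

For predictive switching, draw a label $N$ with $\Pr(N=0)=1/L$ and $\Pr(N=j)=(1-1/L)/K$ for $1\le j\le K$. Give label $0$ power zero, give label $j\ge1$ power $K\beta_j/2$, and put $V=\max(N,1)$. The listening energy of Rx $k$ is at most $\sum_{j\le k}\beta_j/2\le\beta_k$. The case $k=K$ gives the power constraint.

At Rx $k$, the output has variance $1+\sigma/2$ given $N=k$, and at most $2$ given $N=j<k$. For the event $A=\{|Y|^2>2L\}$ it follows that
\[
\Pr(A|N=k)\ge1-\frac4{\ln L},\qquad\Pr(A|N\le k)\le\Pr(N=k|N\le k)+\frac1K\le\frac{2L}K .
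\]
By data processing, first from the input to $N$ and then from $Y$ to the indicator of $A$, Rx $k$ receives at least
\[
\Pr(N=k)\,D\big(P_{Y|N=k}\,\|\,P_{Y|N\le k}\big)
\ge\frac{1-1/L}K\Big[\Big(1-\frac4{\ln L}\Big)\ln\frac K{2L}-\ln2\Big].
\]
Hence $C\ge(1-o(1))(\ln K)/K$. With \eqref{Eq:MultObl} and \eqref{Eq:LossUpper}, this proves the second statement in \eqref{Eq:LossLower}.

\section{Proofs of Theorems \ref{Thm:Exact} and \ref{Thm:Ordered}}\label{App:Other}
\emph{1) Upper bound:} If $R$ is achievable, \eqref{Eq:Converse} gives $p$ and $\pi_k$ with value at least $R-o(1)$ that meet the cost constraint and miss the demands by at most $o(1)$. Replace $p$ by $(1-\delta)p+\delta p_0$, and each measure $\pi_kp$ by $(1-\delta)\pi_kp$. For large $n$ all demands are now met. Thus $(1-\delta)R\le\bar C$ for every $\delta>0$, and $C\le\bar C$.

\emph{2) Theorem \ref{Thm:Exact}(a):} In \eqref{Eq:Cbar}, replace $\pi_k$ by $1$ for all $k\ge2$. This preserves feasibility and, by monotonicity, does not decrease the value. The rules are then nested, and Proposition \ref{Prop:Pred} gives $C\ge\bar C$.

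\emph{3) Theorem \ref{Thm:Exact}(b):} Fix the duty cycle $d=p(1)$. Feasibility requires $\max_kQ_k\le d\le P$, and we may assume $d>0$. The demand of Rx $k$ places no restriction on $\pi_k(0)$ and requires $\pi_k(1)\le1-Q_k/d$. By monotonicity, the best rules are $\pi_k(0)=1$ and $\pi_k(1)=1-Q_k/d$. They are nested, so Proposition \ref{Prop:Pred} gives $C\ge\bar C$. The measure $\pi_kp$ puts mass $1-d$ on $0$ and $d-Q_k$ on $1$, which yields \eqref{Eq:OOK}.

\emph{4) Theorem \ref{Thm:Ordered}:} After rescaling the demands we may assume $b_k=b$ for all $k$. Take a feasible point of \eqref{Eq:Cbar} with value $R$, and apply Lemma \ref{Lem:Nest} with $\beta_k=\int b\,dp-Q_k$. Use Proposition \ref{Prop:Pred} with each of the $m$ nested families for a fraction $1/(m\kappa)$ of the time. In the remaining time, send independent symbols of law $p$ and let every Rx harvest.

Every transmitted symbol has law $p$, and Rx $k$ forgoes at most $\beta_k+o(1)$ of the average energy $\int b\,dp$. So \eqref{Eq:Constraints} holds and $C\ge R/\kappa$. Let $\kappa\downarrow e$ and $R\uparrow\bar C$.

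\end{document}
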